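# A short proof of the equivariant Dadarlat theorem for Kirchberg algebras with compact group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamikawa has computed, in terms of equivariant KK-theory, the homotopy groups of the equivariant automorphism group of a Kirchberg algebra with an isometrically shift-absorbing action of a compact group. We give a shorter and more elementary proof of this theorem in its full generality. It rests on one lemma, which asymptotically intertwines any representation into any embedding. We need no stable uniqueness theorem, absorbing representations, $\mathcal O_2$-embedding theorem or cocycles.

## Introduction

Locally trivial bundles with fibre a C\*-algebra $A$ are governed by the homotopy type of $\mathrm{Aut}(A)$. For Kirchberg algebras, Dadarlat [D] expressed the relevant homotopy sets in KK-theory, starting from the Kirchberg–Phillips theorem [Ph]. Gabe and Szabó [GS2] extended the latter theorem to isometrically shift-absorbing actions, following Gabe's approach [Ga]. Kamikawa [Kam] then obtained the equivariant form of Dadarlat's result. Our purpose is to reach Kamikawa's theorem by a more direct route.

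As in [Kam], $G$ is a second countable compact group, and it acts trivially on all spaces. Let $A$ be a Kirchberg algebra with an isometrically shift-absorbing action $\alpha$. We write $\mathrm{End}_G(A)$ for the nonzero equivariant endomorphisms, required to be unital if $A$ is, with the point-norm topology. The zero map has to be left out, because it is an isolated point whose class is also that of an embedding.

A map $\varphi:X\to\mathrm{End}_G(A)$ is regarded as a homomorphism $A\to C(X)\otimes A$, and $j$ denotes the constant map $\mathrm{id}_A$. For unital $A$, let
$$C_\nu=\{f\in C([0,1],A): f(0)\in\mathbb C1,\ f(1)=0\}$$
be the mapping cone of the inclusion $\nu:\mathbb C\to A$. Let $\iota:SA\to C_\nu$ be the inclusion, and put $C_\nu\varphi(f)=\varphi\circ f$.

**Theorem 0.1.** *For every compact metrizable space $X$, the following maps are bijections.*

1. *For unital $A$: $\ \chi:[X,\mathrm{End}_G(A)]\to KK^G(C_\nu,SC(X)\otimes A)$, $\ \chi(\varphi)=[C_\nu\varphi,C_\nu j]$.*
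2. *For stable $A$: $\ [X,\mathrm{End}_G(A)]\to KK^G(A,C(X)\otimes A)$, $\ [\varphi]\mapsto KK^G(\varphi)$.*

For stable $A$ we put $\chi(\varphi)=KK^G(\varphi)-KK^G(j)$.

**Definition 0.2** ([D], [Kam]). The pair $(A,X)$ is *$KK^G$-continuous* if each point of $X$ has a decreasing base of closed neighbourhoods $V_n$ for which evaluation $\varinjlim KK^G(A,C(V_n)\otimes A)\to KK^G(A,A)$ is injective.

Let $\mathrm{Aut}_G(A)^0$ be the path component of the identity, and let $C(X,x_0)=C_0(X\setminus\{x_0\})$.

**Theorem 0.3.** *Let $(X,x_0)$ be a path connected compact metrizable space such that $(A,X)$ is $KK^G$-continuous. Then $\chi$ gives a bijection*
$$[X,\mathrm{Aut}_G(A)^0]\cong\begin{cases}KK^G(C_\nu,SC(X,x_0)\otimes A)&A\text{ unital},\\ KK^G(A,C(X,x_0)\otimes A)&A\text{ stable},\end{cases}$$
*which is a group isomorphism if $(X,x_0)$ is a co-$H$-space. In particular, for $n\ge1$,*
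$$\pi_n(\mathrm{Aut}_G(A))\cong\begin{cases}KK^G(C_\nu,S^{n+1}A)&A\text{ unital},\\ KK^G(A,S^nA)&A\text{ stable}.\end{cases}$$
*For stable $A$, the group $\pi_0(\mathrm{Aut}_G(A))$ is the group of units of the ring $KK^G(A,A)$. For unital $A$, it is the group of units of $KK^G(C_\nu,SA)$ under the operation*
$$x\circ y=x+y+y\otimes KK^G(\iota)\otimes x.$$

These are the main results of [Kam], where Theorem 0.1 is stated for connected $X$. The Dadarlat–Pennig theory in the second half of [Kam] is a separate subject, which we do not treat.

The proof in [Kam] reworks the existence and uniqueness theorems of [GS2] for the target $C(X)\otimes A$. It uses the stable uniqueness theorem [GS1], absorbing cocycle representations, the equivariant $\mathcal O_2$-embedding theorem and results of Kirchberg and Rørdam [KR]. The cocycles are removed afterwards, in part by means of the classification theorem of [GS2].

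We use none of this, and no result of [Kam]. Given an embedding $\theta$ and a representation $\rho$, Lemma 1.3 produces invariant contractions $d$ that asymptotically intertwine $\rho$ into $\theta$. This has three consequences.

- A Cuntz pair $(\rho_+,\rho_-)$ yields the asymptotic morphism $\theta+d(\rho_+-\rho_-)d^*$.
- Every asymptotic morphism is a summand of $\theta$, which gives cancellation.
- The infinite sum in an Eilenberg swindle can be replaced by $\theta$, which turns homotopies into unitary equivalences.

The unital case then follows from the stable classification by lifting paths of projections.

Several ideas are borrowed. The plan of classifying asymptotic morphisms and then making them homomorphisms is due to Phillips [Ph], who credits the reparametrization argument to Kirchberg. Averaging through $L^2(G)$ is the mechanism of the key lemma of [GS2, §3]. The formula above is an asymptotic counterpart of the compression in Gabe's existence proof [Ga, §7]. Swindles along a finely sampled homotopy are a familiar device; compare [Ph, §2] and [WY]. The homotopy in Lemma 2.2 and the nilpotence argument in Lemma 2.4 are Dadarlat's. The contribution here is to derive existence and uniqueness together from Lemma 1.3.

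Section 1 collects the preliminaries and proves the existence and uniqueness theorems. Section 2 deduces Theorems 0.1 and 0.3.

## 1. Preliminaries

### 1.1 C\*-algebras

We write $E^+$ for $E$ with a unit adjoined, $\mathcal M(B)$ for the multiplier algebra and $B^G$ for the fixed point algebra. The space of injective equivariant homomorphisms is $\mathrm{Emb}_G(E,B)$. The algebra $\mathbb K=\mathbb K(\ell^2)$ carries the trivial action, and $\mathcal H=\ell^2\otimes L^2(G)$. For a vector $\xi$ in the Hilbert module $\mathcal H\otimes B$ and $b\in B^+$, we write $\xi^*b\xi$ for $\langle\xi,(1\otimes b)\xi\rangle$.

We use three standard facts.

**(F1)** [Zh, Theorem 1.2] A nonunital separable purely infinite simple C\*-algebra is the tensor product of a unital algebra with $\mathbb K$.

**(F2)** [Ga, Proposition 3.12] Let $E$ be nuclear, $B$ simple and $\theta:E\to B$ an injective homomorphism. Every completely positive map $E\to B$ is a point-norm limit of maps $a\mapsto\sum_{i=1}^mc_i^*\theta(a)c_i$ with $c_i\in B$.

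**(F3)** ([Kas, Lemma 1.4] and averaging) A separable $G$-C\*-algebra $B$ has an approximate unit of positive contractions in $B^G$ that asymptotically commutes with any given finite subset of $\mathcal M(B)$.

### 1.2 Equivariant KK-theory

A *Cuntz pair* consists of equivariant homomorphisms $\rho_\pm:E\to\mathcal M(D)$ whose difference takes values in $D$. Its class $[\rho_+,\rho_-]\in KK^G(E,D)$ is homotopy invariant and additive under direct sums. Moreover $[\rho_1,\rho_2]+[\rho_2,\rho_3]=[\rho_1,\rho_3]$, and $[\varphi,0]=KK^G(\varphi)$ for $\varphi:E\to D$. We freely use the Kasparov product, Bott periodicity, and the exact sequences of mapping cones and of equivariantly semisplit extensions.

**Lemma 1.1.** *Let $E$ and $D$ be separable $G$-C\*-algebras, and suppose that there is an invariant adjointable isometry $\mathcal H\otimes D\to D$.*

1. *Every element of $KK^G(E,D)$ is the class of a Cuntz pair.*
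2. *If equivariant homomorphisms $\varphi_0,\varphi_1:E\to D$ have the same class, there is a Cuntz pair for $C([0,1],D)$ whose value at $i=0,1$ is $(V_i\varphi_iV_i^*,0)$ for an isometry $V_i\in\mathcal M(D)^G$.*

*Proof.* This is the usual passage from Kasparov modules to Cuntz pairs [Bl, §17.6]. After averaging over $G$ and normalizing, a Kasparov module consists of representations $\pi_\pm$ on modules $\mathcal E_\pm$ and an invariant contraction $F:\mathcal E_+\to\mathcal E_-$. Dilate $F$ to an invariant unitary $\tilde F:\mathcal E_+\oplus\mathcal E_-\to\mathcal E_-\oplus\mathcal E_+$ with upper left corner $F$. The representations $\pi_+\oplus0$ and $\tilde F^*(\pi_-\oplus0)\tilde F$ have compact difference and define the given class.

By the equivariant stabilization theorem [MP], $\mathcal E_+\oplus\mathcal E_-$ is a direct summand of $\mathcal H\otimes D$, hence of $D$. Extending both representations by zero gives (1). For (2), apply this construction to a homotopy between the modules $(D,\varphi_i,0)$. At its two ends we have $\mathcal E_-=0$. ∎

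### 1.3 Isometrically shift-absorbing actions

Let $A_\infty$ be the algebra of bounded sequences in $A$ on which $G$ acts continuously, modulo null sequences. The action $\alpha$ is *isometrically shift-absorbing* [GS2, Definition 3.7] if there is an equivariant linear map
$$\mathfrak s:L^2(G)\to(A_\infty\cap A')/(A_\infty\cap A^\perp),\qquad \mathfrak s(v)^*\mathfrak s(w)=\langle v,w\rangle1.$$

The products $\mathfrak s(v_1)\cdots\mathfrak s(v_n)$ give such a map on $L^2(G)^{\otimes n}$. If $G\neq1$, every finite-dimensional representation $V$ is contained in one of these tensor powers, so such a map exists on $V$. If $G=1$, the same conclusion follows from Kirchberg's theorem $A\cong A\otimes\mathcal O_\infty^{\otimes\infty}$ [KP, §3].

From now on, $B=A$ if $A$ is stable and $B=A\otimes\mathbb K$ if $A$ is unital.

**Lemma 1.2.**

1. *Equivariantly, $B\cong B_0\otimes\mathbb K$ with $B_0$ unital.*
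2. *There is an invariant adjointable isometry $\mathcal H\otimes B\to B$.*
3. *There is a bounded norm-continuous path of invariant adjointable operators $Z_T:\mathcal H\otimes B\to B$ such that $(Z_T\xi)^*b(Z_T\xi)\to\xi^*b\xi$ as $T\to\infty$, for all $\xi\in\mathcal H\otimes B$ and $b\in B^+$.*

*Proof.* (1) Only the stable case needs an argument; compare [Mu]. Let $x,y\in A^G$ be nonzero and positive, and choose $c\in A$ with $c^*xc=y$. The function $g\mapsto\alpha_g(c)$ is an invariant vector $\xi\in L^2(G)\otimes A$ with $\xi^*x\xi=y$. Its image under the isometric bimodule map $v\otimes a\mapsto\mathfrak s(v)a$ is an invariant element $d\in A_\infty$ with $d^*xd=y$. Averaging a representing sequence gives $d_n\in A^G$ with $d_n^*xd_n\to y$.

Also, $A^G$ contains an approximate unit of $A$, so it is nonunital. Thus $A^G$ is purely infinite and simple. The matrix units supplied by (F1) are invariant and decompose $A$ as required.

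(2) Let $V$ be a finite-dimensional representation with orthonormal basis $(v_k)$. The row $(\mathfrak s(v_k)1_{B_0})_k$ is an invariant isometry whose entries commute with $B_0$. Lift it to a sequence of rows over $B_0$, average, and take polar decompositions. This shows:

$(*)$ For each finite $F\subset B_0$ and $\varepsilon>0$, there is an invariant isometry $R:V\otimes B_0\to B_0$ with $\|R^*bR-1\otimes b\|<\varepsilon$ for $b\in F$.

Since $\mathcal H$ is a countable sum of such $V$, we get an isometry $\mathcal H\otimes B\to\ell^2\otimes B\cong B$.

(3) It suffices to work over $B_0$ and then tensor with $\mathbb K$. Choose increasing finite-dimensional invariant subspaces $V_n$ with dense union in $\mathcal H$, and let $P_n$ be the projection onto $V_n$. Choose increasing finite self-adjoint sets $F_n$ with dense union in $B_0$.

Starting from $s_0=1$, apply $(*)$ successively to $V_n\oplus\mathbb C$, to the set $F_n\cup s_{n-1}^*F_n\cup s_{n-1}^*F_ns_{n-1}$, and to $\varepsilon=1/n$. Write the resulting isometry as $(R_n,s_n)$, and put $Z_n=s_{n-1}R_nP_n$. For $b\in F_{n-1}$,
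$$\|Z_n^*bZ_n-P_n\otimes b\|<\tfrac1n+\tfrac1{n-1},\qquad\|Z_n^*bZ_{n+1}\|\le\|R_n^*(s_{n-1}^*b)s_n\|<\tfrac1n.$$
Hence $Z_{n+\lambda}=\sqrt{1-\lambda}\,Z_n+\sqrt\lambda\,Z_{n+1}$, for $0\le\lambda\le1$, is the required path. ∎

### 1.4 Gabe–Szabó type theorems

Let $E$ be a separable nuclear $G$-C\*-algebra that embeds equivariantly in $B$. We shall need $E=A$ and $E=\mathbb C$. Let $X$ be a second countable locally compact Hausdorff space, and let $Y=X\times[0,\infty)$, with points $y=(x,t)$. Fix a continuous map $\theta:X\to\mathrm{Emb}_G(E,B)$.

#### Asymptotic morphisms

Functions on $Y$ with values in $\mathcal M(B)$ are assumed bounded and strictly continuous. A *$B$-valued function* is assumed bounded and norm-continuous. We write
$$f\approx f'\quad\text{if}\quad\sup_{x\in X}\|f(x,t)-f'(x,t)\|\to0\quad(t\to\infty).$$
This is equality in a quotient C\*-algebra, so it respects functional calculus.

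An *asymptotic representation* is a continuous family $(\rho_y)_{y\in Y}$ of equivariant completely positive contractions $E\to\mathcal M(B)$ with $\rho(ab)\approx\rho(a)\rho(b)$. It is an *asymptotic morphism* if each $\rho(a)$ is $B$-valued. An example is $\theta$, taken constant in $t$. Relations between such families are meant for each $a\in E$ separately.

To arrange $f_n\approx0$ for countably many expressions $f_0,f_1,\dots$, it suffices to secure $\|f_n(y)\|<1/(1+t)$ for $n\le t$. We call these finitely many inequalities the *requirements at $y$*. Data that meet them at $y$ also meet them near $y$. Partitions of unity therefore give two ways of patching.

- Convex requirements that can be met at each point can be met by a continuous function.
- Requirements that hold for all large values of a real parameter $T$, locally uniformly in $y$, hold for some continuous function $T(y)$. We then say that $T$ is *taken large*.

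For example, let $\rho$ be an asymptotic representation and $\mathcal B$ a separable set of $B$-valued functions. By (F3) there is a positive contraction $e:Y\to B^G$ with
$$[e,\rho(a)]\approx0,\qquad eb\approx b\qquad(a\in E,\ b\in\mathcal B).\tag{1.1}$$

**Lemma 1.3.** *For such $\rho$ and $\mathcal B$, there is a contraction $d:Y\to B^G$, vanishing at $t=0$, with*
$$\theta(a)d\approx d\rho(a),\qquad d^*db\approx b\qquad(a\in E,\ b\in\mathcal B).$$

*Proof.* Extend $\theta$ and $\rho$ unitally to $E^+$, and take $e$ as in (1.1). Put $\sigma=e\rho(\cdot)e$. This is a family of equivariant completely positive maps $E^+\to B$.

First fix $y=(x,t)$, a finite set $F\subset E$ and $\varepsilon>0$, and let $L=G\cdot F$. Choose a positive contraction $h\in E$ with $hah$ close to $a$ for $a\in L$. By (F2), choose $c_1,\dots,c_m$ with $\sum c_i^*\theta_x(\cdot)c_i$ close to $\sigma_y$ on $hLh\cup\{h^2\}$. A finite net of $L$ suffices for this, because the value at $h^2$ bounds the norm of $a\mapsto\sum c_i^*\theta_x(hah)c_i$. By stability, choose an isometry $r\in\mathcal M(B)$ with $r^*\theta_x(L)r$ small. Put
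$$b_0=r\big(\sigma_y(1)-\sigma_y(h^2)\big)^{1/2},\qquad b_i=\theta_x(h)c_i\quad(1\le i\le m).$$
With these choices, $\sum_{i=0}^mb_i^*\theta_x(a)b_i$ is within $\varepsilon$ of $\sigma_y(a)$ for $a\in L\cup\{1\}$.

The function $g\mapsto(g\cdot b_i)_{i=0}^m$ is an invariant vector $\xi\in L^2(G)^{m+1}\otimes B\subset\mathcal H\otimes B$. By equivariance,
$$\xi^*\theta_x(a)\xi=\int_Gg\cdot\Big(\sum_ib_i^*\theta_x(g^{-1}\cdot a)b_i\Big)\,dg$$
is within $\varepsilon$ of $\sigma_y(a)$ for $a\in F\cup\{1\}$.

Thus the requirements for $\xi^*\theta(a)\xi\approx\sigma(a)$, with $a=1$ listed first, can be met locally by constant invariant vectors $\xi_k$. Take a countable locally finite partition of unity $(f_k)$ subordinate to the corresponding cover. Place the $\xi_k$ in mutually orthogonal copies of $\mathcal H$ inside $\mathcal H$. Then $\xi=\sum_kf_k^{1/2}\xi_k$ is bounded and continuous, and it meets the requirements everywhere.

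Put $d(y)=Z_{T(y)}\xi(y)$ with $T$ taken large. By Lemma 1.2(3),
$$d^*\theta(a)d\approx e\rho(a)e\qquad(a\in E^+).$$
In particular $d^*d\approx e^2$, so $d^*db\approx b$ for $b\in\mathcal B$. Multiplying $d$ by $\min(t,1)/\max(\|d(y)\|,1)$ preserves these relations and gives a contraction vanishing at $t=0$.

Finally, expand $(\theta(a)d-d\rho(a))^*(\theta(a)d-d\rho(a))$. Up to sign, each of its four terms is $\approx e^2\rho(a^*a)$, and the terms cancel. ∎

For a contraction $d\in B^G$, consider the unitary
$$U(d)=\begin{pmatrix}(1-dd^*)^{1/2}&d\\-d^*&(1-d^*d)^{1/2}\end{pmatrix}\in1+M_2(B^G).$$
For functions on $Y$, direct multiplication shows that
$$d^*db\approx b\approx bd^*d\quad\Longrightarrow\quad U(d)(0\oplus b)U(d)^*\approx dbd^*\oplus0.\tag{1.2}$$

**Corollary 1.4.** *Let $\rho_\pm$ be asymptotic representations with $B$-valued difference. There are an asymptotic morphism $\varphi$ and a unitary function $U:Y\to1+M_2(B^G)$, equal to $1$ at $t=0$, such that*
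$$U(\theta\oplus\rho_+)U^*\approx\varphi\oplus\rho_-.$$

*Proof.* Apply Lemma 1.3 to $\rho_-$ and $\mathcal B=(\rho_+-\rho_-)(E)$, and put $U=U(d)$. Since $\theta d\approx d\rho_-$, the unitary $U$ asymptotically commutes with $\theta\oplus\rho_-$. Hence (1.2) gives
$$U(\theta\oplus\rho_+)U^*\approx\big(\theta+d(\rho_+-\rho_-)d^*\big)\oplus\rho_-.$$
Let $\varphi$ be the upper left corner of the left side. It is $B$-valued, equivariant, completely positive and contractive. It is asymptotically multiplicative because the left side is asymptotically multiplicative and asymptotically diagonal. ∎

For asymptotic morphisms, write $\varphi\sim\psi$ if some contraction $v:Y\to\mathcal M(B)^G$ satisfies $v\varphi v^*\approx\psi$ and $v^*\psi v\approx\varphi$. This is the asymptotic Murray–von Neumann equivalence of [Ga]. We identify $M_2(B)$ with $B$ by invariant isometries. The equivalence classes then form a commutative monoid under $\oplus$.

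**Lemma 1.5.** *If $\varphi\sim\psi$, there is a unitary function $u:Y\to1+B^G$, equal to $1$ at $t=0$, with $u\varphi u^*\approx\psi$.*

*Proof.* Let $v$ implement the equivalence, and put $z=\psi(a)v-v\varphi(a)$. Then $z^*z\approx-\varphi(a)^*(1-v^*v)\varphi(a)\le0$, so both sides are $\approx0$. Hence $v^*v\varphi\approx\varphi$.

Choose $e$ as in (1.1), vanishing at $t=0$, with $e\varphi\approx\varphi$. By (1.2), $U(e)$ and $U(ve)$ asymptotically conjugate $0\oplus\varphi$ to $\varphi\oplus0$ and to $\psi\oplus0$, respectively. So $u'=U(ve)U(e)^*$ asymptotically conjugates $\varphi\oplus0$ to $\psi\oplus0$.

The unitary group of a Hilbert space is path connected. Hence there is a norm-continuous path of unitaries $Q_T:\ell^2\oplus\ell^2\to\ell^2$ with $Q_T(\delta_k,0)=\delta_k$ for $k\le T$. Then $Q_T(b\oplus0)Q_T^*\to b$ for $b\in B_0\otimes\mathbb K$. Put $u=Q_Tu'Q_T^*$ with $T$ taken large. ∎

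**Lemma 1.6.** *If $\varphi,\psi:X\to\mathrm{Emb}_G(E,B)$ are continuous and $\theta\oplus\varphi\sim\theta\oplus\psi$, then $\varphi\sim\psi$.*

*Proof.* By Corollary 1.4 with $\rho_+=0$, every class in the monoid is a summand of $[\theta]$. The same holds for $[\varphi]$ and $[\psi]$, since $\theta$ was an arbitrary family of embeddings. Write $[\theta]=2[\theta]+w$. Adding $[\theta]+w$ fixes $[\theta]$, and therefore fixes every class that has $[\theta]$ as a summand. Thus
$$[\varphi]=[\varphi]+[\theta]+w=[\psi]+[\theta]+w=[\psi].\qquad∎$$

**Lemma 1.7.** *If $(\Phi^s)_{s\in[0,1]}$ is an asymptotic morphism over $X\times[0,1]$, then $\theta\oplus\Phi^0\sim\theta\oplus\Phi^1$ over $X$.*

*Proof.* Put $\Phi^s=\Phi^1$ for $s\ge1$. Take $N:Y\to[1,\infty)$ large, so that
$$\sup_{|s-s'|\le1/N}\|\Phi^s(a)-\Phi^{s'}(a)\|\approx0\qquad(a\in E).$$
Then $\rho=\mathrm{diag}(\Phi^{1/N},\Phi^{2/N},\dots)$ is an asymptotic representation on $\ell^2\otimes B\cong B$.

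Choose a norm-continuous path of unitaries $w_N\in1+\mathbb K(\ell^2(\mathbb N_0))$ with $w_N\delta_k=\delta_{k-1}$ for $1\le k\le N$. Explicitly, as $N$ runs from $n-1$ to $n$, multiply on the left by a path from $1$ to the transposition of $\delta_{n-1}$ and $\delta_n$. Put $w=w_{N(y)}$. The entries of $\Phi^1\oplus\rho$ with index $k=0$ or $k>N$ all equal $\Phi^1$. Therefore
$$w(\Phi^1\oplus\rho)w^*=\mathrm{diag}\big(\Phi^{(k+1)/N}\big)_{k\ge0}\approx\mathrm{diag}\big(\Phi^{k/N}\big)_{k\ge0}=\Phi^0\oplus\rho.$$

As in (1.1), choose a positive contraction $e:Y\to B^G$ with $\sup_s\|(1-e)\Phi^s(a)\|\approx0$. Put $K=(w-1)\otimes e$, which we regard as an $M_2(B^G)$-valued function. Then $W=1+K$ is a contraction, and $W-w=(1-w)\otimes(1-e)$. Hence
$$W(\Phi^1\oplus\rho)W^*\approx\Phi^0\oplus\rho,\qquad W^*(\Phi^0\oplus\rho)W\approx\Phi^1\oplus\rho.$$

Apply Lemma 1.3 to $\rho$, with $\mathcal B$ consisting of the entries of $K$ and $K^*$. Put $c=1\oplus d$. Then
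$$(\Phi^i\oplus\theta)c\approx c(\Phi^i\oplus\rho),\qquad c^*cK\approx K\approx Kc^*c.$$
The function $v=1+cKc^*=(1-cc^*)+cWc^*$ is a contraction. Expanding gives
$$v(\Phi^1\oplus\theta)v^*\approx\Phi^1\oplus\theta+c\big(W(\Phi^1\oplus\rho)W^*-\Phi^1\oplus\rho\big)c^*\approx\Phi^0\oplus\theta.$$
In the same way, $v^*(\Phi^0\oplus\theta)v\approx\Phi^1\oplus\theta$. ∎

#### Existence theorem

From now on $X$ is compact and metrizable.

**Lemma 1.8** (cf. [Ph, Proposition 1.3.7]). *Let $\varphi$ be an asymptotic morphism. There is a continuous path of unitaries $u_t\in1+C(X,B^G)$, with $u_0=1$, such that $\mathrm{Ad}\,u_t\circ(\theta\oplus\varphi_t)$ converges pointwise to a map $X\to\mathrm{Emb}_G(E,B)$.*

*Proof.* Put $\psi_t=\theta\oplus\varphi_t$. Apply Lemmas 1.7 and 1.5 over the space $X\times[0,\infty)$, with points $(x,r)$, to the homotopy $\Phi^s_{(x,r,t)}=\varphi_{(x,t+sr)}$. We obtain a continuous family of unitaries $v(r,t)\in1+C(X,B^G)$ with
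$$\sup_{r\ge0}\|v(r,t)\psi_{t+r}(a)v(r,t)^*-\psi_t(a)\|\to0\qquad(t\to\infty).$$
After replacing $v(r,t)$ by $v(0,t)^*v(r,t)$, we may assume $v(0,t)=1$.

Let $(a_k)$ be dense in $E$. Choose $t_n\uparrow\infty$ so that the supremum at $t=t_n$ is less than $2^{-n}$ for $a_1,\dots,a_n$. Put $u_t=1$ for $t\le t_1$, and $u_t=u_{t_n}v(t-t_n,t_n)$ on $[t_n,t_{n+1}]$.

For $k\le n$, the element $u_t\psi_t(a_k)u_t^*$ stays within $2^{-n}$ of its initial value on this interval. So it converges as $t\to\infty$. The limit is an equivariant homomorphism, and the summand $\theta$ makes it isometric at each point of $X$. ∎

**Theorem 1.9** (cf. [Ph], [GS2, Theorem 5.5]). *Every $z\in KK^G(E,C(X,B))$ is the class of a continuous map $X\to\mathrm{Emb}_G(E,B)$.*

*Proof.* By Lemmas 1.1 and 1.2(2), write $z-2KK^G(\theta)=[\rho_+,\rho_-]$. Take $\varphi$ and $U$ from Corollary 1.4. Take $u_t$ from Lemma 1.8, and call the limit there $\psi$.

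The unitaries $(u_t\oplus1)(1\oplus U_t)$ lie in $1+M_3(C(X,B))$ and start at $1$. Conjugating $\theta\oplus\theta\oplus\rho_+$ by them gives a path of representations that converges in point-norm to $\psi\oplus\rho_-$. Paired with $0\oplus0\oplus\rho_-$, this path is a homotopy of Cuntz pairs over $[0,\infty]$. Hence
$$KK^G(\psi)=2KK^G(\theta)+[\rho_+,\rho_-]=z.\qquad∎$$

#### Uniqueness theorem

**Theorem 1.10** (cf. [Ph], [GS2, Theorem 5.7]). *Suppose that continuous maps $\varphi_0,\varphi_1:X\to\mathrm{Emb}_G(E,B)$ have the same $KK^G$-class. Then $\mathrm{Ad}\,u_t\circ\varphi_0\to\varphi_1$ for a continuous path of unitaries $u_t\in1+C(X,B^G)$ with $u_0=1$. In particular, $\varphi_0$ and $\varphi_1$ are homotopic.*

*Proof.* Apply Corollary 1.4 over $X\times[0,1]$ to the Cuntz pair of Lemma 1.1(2). We obtain an asymptotic morphism $(\Phi^s)$. Since $\rho_-=0$ at the two ends, $\Phi^i\sim\theta\oplus\varphi_i$ for $i=0,1$. Lemma 1.7 gives $\theta\oplus\theta\oplus\varphi_0\sim\theta\oplus\theta\oplus\varphi_1$. Now apply Lemma 1.6 with $\theta\oplus\theta$ in place of $\theta$, and then Lemma 1.5. ∎

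## 2. Homotopy groups

Put $D=C(X)\otimes A$. We identify $KK^G(E,C(X,B))$ with $KK^G(E,D)$ by stability.

### 2.1 The homotopy set $[X,\mathrm{End}_G(A)]$

#### Stable case

Since $A$ is simple, $\mathrm{End}_G(A)=\mathrm{Emb}_G(A,A)$. So Theorem 0.1(2) is Theorems 1.9 and 1.10 with $E=B=A$.

#### Unital case

Identify $A$ with $pBp$, where $p=1_A\otimes e_{11}$. For $E=\mathbb C$ or $E=A$, let $\mathcal X_E$ be the space of continuous maps $X\to\mathrm{Emb}_G(E,B)$. Thus $\mathcal X_{\mathbb C}$ consists of the nowhere vanishing projections in $C(X,B^G)$. The maps $X\to\mathrm{End}_G(A)$ are the $\psi\in\mathcal X_A$ with $\psi(1)=p$, and we call these *unital*.

A path of projections in a C\*-algebra is implemented by a path of unitaries starting at $1$. Hence paths in $\mathcal X_{\mathbb C}$ lift along $\psi\mapsto\psi(1)$ to paths in $\mathcal X_A$, with one endpoint prescribed.

**Lemma 2.1.** *We have $\pi_0(\mathcal X_E)\cong KK^G(E,D)$. For $\psi\in\mathcal X_E$, the map $\gamma\mapsto[\gamma,\psi]$ is an isomorphism $\pi_1(\mathcal X_E,\psi)\to KK^G(E,SD)$.*

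*Proof.* The first assertion is Theorems 1.9 and 1.10. The second map is additive under concatenation of loops. In the splitting
$$KK^G(E,C(\mathbb T)\otimes D)=KK^G(E,D)\oplus KK^G(E,SD),$$
the loop $\gamma$ has class $(KK^G(\psi),[\gamma,\psi])$. By the same two theorems for $X\times\mathbb T$, our map is surjective, and each loop in its kernel is freely null-homotopic. Such a loop is trivial in $\pi_1$. ∎

Let $\pi:C_\nu\to\mathbb C$ be evaluation at $0$. We use the exact sequence
$$KK^G(A,SD)\xrightarrow{\nu^*}KK^G(\mathbb C,SD)\xrightarrow{\pi^*}KK^G(C_\nu,SD)\xrightarrow{\iota^*}KK^G(SA,SD)\xrightarrow{(S\nu)^*}KK^G(S\mathbb C,SD).$$
By the definition of $\chi$,
$$\iota^*\chi(\varphi)=S\big(KK^G(\varphi)-KK^G(j)\big).\tag{2.1}$$

**Lemma 2.2** (cf. [D, Proposition 3.8]). *Let $(\psi_s)$ be a path in $\mathcal X_A$ with unital endpoints, and let $q$ be the loop $s\mapsto\psi_s(1)$. Then $\chi(\psi_0)-\chi(\psi_1)=\pi^*[q,p]$.*

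*Proof.* For $\lambda,\mu\in[0,1]$ with $\max(\lambda,\mu)=1$, send $f\in C_\nu$ to the two functions
$$r\mapsto\psi_{\lambda r}(f(\mu r)),\qquad r\mapsto\psi_1(f(\mu r))\qquad(0\le r\le1).$$
They agree at $r=0$ and at $r=1$, so this is a path of Cuntz pairs. Its class is $\chi(\psi_0)-\chi(\psi_1)$ at $(\lambda,\mu)=(0,1)$, and $\pi^*[q,p]$ at $(\lambda,\mu)=(1,0)$. ∎

*Proof of Theorem 0.1(1).* First we observe:

$(**)$ Every $\sigma\in KK^G(A,D)$ with $\nu^*\sigma=[p]$ is the class of a unital map.

Indeed, represent $\sigma$ by some $\psi\in\mathcal X_A$. By Lemma 2.1 we can join $\psi(1)$ to $p$ in $\mathcal X_{\mathbb C}$. Now lift this path.

For surjectivity, let $z\in KK^G(C_\nu,SD)$. By exactness, Bott periodicity, (2.1) and $(**)$, there is a unital $\psi_1$ with $\iota^*\chi(\psi_1)=\iota^*z$. By exactness and Lemma 2.1, $z-\chi(\psi_1)=\pi^*[q,p]$ for a loop $q$ based at $p$. Lift $q$ to a path ending at $\psi_1$. By Lemma 2.2, its initial point $\psi_0$ satisfies $\chi(\psi_0)=z$.

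For injectivity, suppose $\chi(\psi_0)=\chi(\psi_1)$. By (2.1) and Lemma 2.1, there is a path $(\psi_s)$ in $\mathcal X_A$ joining the two maps. Its loop $q$ of projections satisfies $\pi^*[q,p]=0$, so $[q,p]=\nu^*h$ for some $h\in KK^G(A,SD)$. Precede the path by a loop at $\psi_0$ of class $-h$. We may then assume $[q,p]=0$.

By Lemma 2.1, there is a based homotopy $q_{s,r}$ from $q_{s,0}=q_s$ to $q_{s,1}=p$. Write $q_{s,r}=u_{s,r}q_su_{s,r}^*$ with a continuous family of invariant unitaries satisfying $u_{s,0}=1$. On the three sides $s=0$, $r=1$ and $s=1$ of the square, the maps $\mathrm{Ad}\,u_{s,r}\circ\psi_s$ are unital. These sides form a homotopy from $\psi_0$ to $\psi_1$. ∎

### 2.2 The homotopy set $[X,\mathrm{Aut}_G(A)]$

Put $R(X)=KK^G(A,C(X)\otimes A)$. For $\sigma\in R(X)$ and $\tau\in KK^G(E,S^nC(X)\otimes A)$, with $E$ any separable $G$-C\*-algebra, the Kasparov product over $A$ is a class $\sigma\times\tau$ over $X\times X$. Let $\sigma\cdot\tau$ be its restriction to the diagonal. This makes $R(X)$ a ring with unit $KK^G(j)$, and the groups above are modules over it.

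The class $KK^G(\varphi)$ acts by the $C(X)$-linear extension of $\varphi$. In particular, $KK^G(\varphi\psi)=KK^G(\varphi)\cdot KK^G(\psi)$ for the pointwise composition $\varphi\psi$.

Two maps $X\to\mathrm{End}_G(A)$ with the same class in $R(X)$ are asymptotically conjugate by a path of invariant unitaries in $D$, or in $1+D$ if $A$ is stable. This is Theorem 1.10. In the unital case, one takes the unitary part of $pu_tp$ for large $t$.

**Proposition 2.3.** *For every compact metrizable $X$, the map $[X,\mathrm{Aut}_G(A)]\to[X,\mathrm{End}_G(A)]$ is injective. Its image consists of the classes $[\varphi]$ with $KK^G(\varphi)$ invertible in $R(X)$.*

*Proof.* Let $(\varphi^s)$ be a homotopy in $\mathrm{End}_G(A)$ whose ends take values in $\mathrm{Aut}_G(A)$. Over $X\times[0,1]$, it has the same class as the constant homotopy $\varphi^0$. So there are invariant unitaries $u_t(s)$, jointly continuous in $s$ and $t$, with $\mathrm{Ad}\,u_t(s)\circ\varphi^0\to\varphi^s$. The three paths
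$$t\mapsto\mathrm{Ad}\,u_t(0)\circ\varphi^0,\qquad s\mapsto\mathrm{Ad}\,u_0(s)\circ\varphi^0,\qquad t\mapsto\mathrm{Ad}\,u_t(1)\circ\varphi^0,$$
with $t\in[0,\infty]$, join $\varphi^0$ to $\varphi^1$ through automorphisms. This proves injectivity.

A map into $\mathrm{Aut}_G(A)$ clearly has invertible class. Conversely, suppose that $KK^G(\varphi)$ is invertible. Its inverse is the class of some $\psi:X\to\mathrm{End}_G(A)$. In the unital case this follows from $(**)$, because $KK^G(\varphi)$ fixes $[p]$ and hence so does its inverse.

Regard $\varphi$ and $\psi$ as $C(X)$-linear endomorphisms of $D$, extended to the unitization if necessary. There are paths of invariant unitaries with $\mathrm{Ad}\,u_t\circ\varphi\psi\to\mathrm{id}$ and $\mathrm{Ad}\,v_t\circ\psi\varphi\to\mathrm{id}$. For $z_t=u_t\varphi(v_t)^*$ and $b\in D$, it follows that
$$\|[z_t,\varphi(b)]\|\to0,\qquad\|z_t^*bz_t-\varphi(v_t\psi(b)v_t^*)\|\to0.$$
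Consider the path $t\mapsto z_T^*z_t$ on $[T,T']$, with $T$ large and then $T'$ large. It starts at $1$ and almost commutes with any prescribed finite subset of $\varphi(D)$. Its endpoint $z$ makes $z^*bz$ close to $\varphi(D)$ for any prescribed finite set of elements $b$.

We now run Elliott's one-sided intertwining (cf. [R, Proposition 2.3.5]) with these paths. Let $(b_k)$ be dense in $D$, and let $w_0=1$. Extend $w$ over $[n-1,n]$ by multiplying $w_{n-1}$ on the right by such a path, chosen so that:

- the path commutes up to $2^{-n}$ with $\varphi(b_k)$ for $k\le n$, and with $\varphi(c_{k,m})$ for $k\le m<n$;
- there are elements $c_{k,n}\in D$ with $\|w_n^*b_kw_n-\varphi(c_{k,n})\|<2^{-n}$ for $k\le n$.

Then $\Phi=\lim_t\mathrm{Ad}\,w_t\circ\varphi$ exists. It is injective, equivariant and $C(X)$-linear. It is surjective because $\|b_k-\Phi(c_{k,n})\|\le2^{1-n}$. Thus $\Phi$ is a map $X\to\mathrm{Aut}_G(A)$, and $t\mapsto\mathrm{Ad}\,w_t\circ\varphi$ is a homotopy from $\varphi$ to $\Phi$. ∎

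**Lemma 2.4** (cf. [D, Proposition 5.6]). *If $(A,X)$ is $KK^G$-continuous and $\sigma\in R(X)$ vanishes at every point, then $\sigma$ is nilpotent.*

*Proof.* By Definition 0.2 and compactness, $X$ is covered by closed sets $V_1,\dots,V_m$ on each of which $\sigma$ vanishes. The restriction $C(X)\to C(V_i)$ has a completely positive contractive section. So $\sigma$ comes from some $\sigma_i\in KK^G(A,C_0(X\setminus V_i)\otimes A)$. Then $\sigma^m$ is the image of $\sigma_1\times\dots\times\sigma_m$ under the multiplication map $\bigotimes_iC_0(X\setminus V_i)\to C(X)$. This map is zero. ∎

*Proof of Theorem 0.3.* The bijection $\chi$ of Theorem 0.1 is natural in $X$ and sends $j$ to $0$. The reduced group in the statement is the kernel of evaluation at $x_0$. Since $X$ is path connected, this kernel corresponds to the maps $\varphi$ with values in the path component of $\mathrm{id}_A$ in $\mathrm{End}_G(A)$.

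For such a map, $KK^G(\varphi)-1$ vanishes at every point. So $KK^G(\varphi)$ is invertible by Lemma 2.4. By Proposition 2.3, $[\varphi]$ comes from a unique element of $[X,\mathrm{Aut}_G(A)]$. The same proposition for a one-point space shows that this element lies in $[X,\mathrm{Aut}_G(A)^0]$. Conversely, every element of the latter set maps into the kernel. This proves bijectivity.

For all $\varphi,\psi:X\to\mathrm{End}_G(A)$ we have
$$\chi(\varphi\psi)=\chi(\varphi)+\chi(\psi)+\big(KK^G(\varphi)-1\big)\cdot\chi(\psi).\tag{2.2}$$
In the stable case this is multiplicativity of $KK^G$. In the unital case, write $\chi(\varphi\psi)=[C_\nu(\varphi\psi),C_\nu\varphi]+\chi(\varphi)$. The first term is $KK^G(\varphi)\cdot\chi(\psi)$, which gives (2.2).

Suppose that $\varphi$ and $\psi$ take values in $\mathrm{Aut}_G(A)^0$. Both factors in the last term of (2.2) then come from $C(X,x_0)$, so their $\times$-product vanishes on $X\vee X$. If $(X,x_0)$ is a co-$H$-space, the diagonal is homotopic to a map into $X\vee X$. The last term is therefore zero, and $\chi$ is a homomorphism. Here the group law is pointwise composition, which agrees with the law given by the comultiplication.

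For $n\ge1$, the sphere $S^n$ is a co-$H$-space, and $(A,S^n)$ is $KK^G$-continuous, as one sees by taking discs for the $V_n$. Free and based homotopy classes of maps into a path connected topological group agree. This gives the formula for $\pi_n$.

Finally, let $X$ be a point. By Proposition 2.3, $\pi_0(\mathrm{Aut}_G(A))$ is the group of units of the monoid $\pi_0(\mathrm{End}_G(A))$. For stable $A$, this monoid is $KK^G(A,A)$ under the Kasparov product. For unital $A$, it is $KK^G(C_\nu,SA)$, and by (2.1) the last term of (2.2) equals $\chi(\psi)\otimes KK^G(\iota)\otimes\chi(\varphi)$. Hence $\chi(\varphi\psi)=\chi(\varphi)\circ\chi(\psi)$. ∎
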